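# Local descent rules for tensor powers: new cases and a classification for simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubey, Sagan and Westbury expressed the Frobenius characters of the multiplicity spaces in tensor powers of the vector representation of $\mathrm{Sp}_{2n}$ by descents of highest weight words. They asked for such formulas for other representations, and Jagenteufel found one for $\mathrm{SO}_{2n+1}$. We give explicit rules for $\mathrm{SO}_{2n}$, $G_2$, $\mathrm{Spin}_7$, $\mathrm{GL}_2\times\mathrm{GL}_m$ and $\mathrm{GL}_2\times\mathrm{Sp}_{2n}$. One proof covers these and the known cases, with an arbitrary starting weight. All the rules are local: a descent is detected from two consecutive edges of a path. We then classify the irreducible representations of simple groups that admit a local rule.

## 1. Introduction and results

Let $G$ be a connected reductive complex group and $V\neq0$ a finite-dimensional rational representation. Write $V_\lambda$ for the irreducible representation of highest weight $\lambda$. The symmetric group $\mathfrak S_r$ acts on
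$$U_r(\lambda,\mu)=\operatorname{Hom}_G(V_\mu,\;V_\lambda\otimes V^{\otimes r}).$$

Let $\Gamma=\Gamma(G,V)$ be the directed graph on the dominant weights with $[V_\lambda\otimes V:V_\mu]$ edges from $\lambda$ to $\mu$. Its paths of length $r$ starting at $0$ correspond to the highest weight words in the crystal of $V^{\otimes r}$.

Rubey, Sagan and Westbury [RSW] asked for a *descent function*. This assigns to each path $p$ a set $\operatorname{Des}(p)\subseteq\{1,\dots,r-1\}$ such that
$$\operatorname{ch}U_r(\lambda,\mu)=\sum_{p:\ \lambda\to\mu,\ \text{length }r}F_{\operatorname{Des}(p)}\tag{1}$$
holds for $\lambda=0$. Here $F_S$ is the fundamental quasisymmetric function.

### Previous results

Descent functions are known for the vector representations of

- $\mathrm{GL}_m$, by Gessel's expansion of Schur functions [G];
- $\mathrm{Sp}_{2n}$, by the main theorem of [RSW];
- $\mathrm{SO}_{2n+1}$, by Jagenteufel [J1, J2].

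The last two results are proved by descent-preserving bijections. The related Pieri rules of Sundaram and Okada (see [O]) give monomial expansions for symplectic and orthogonal groups. I know of no earlier explicit descent function for the other representations treated below, and of no earlier non-existence theorem.

Some descent function always exists, because $\operatorname{ch}U_r(0,\mu)$ is a sum of $\dim U_r(0,\mu)$ fundamental functions, which can be assigned to the paths arbitrarily. The known rules are useful because they are local, so we make the following definition.

**Definition.** Let $D$ be a set of paths of length two in $\Gamma$, called *descents*. The other paths of length two are *ascents*. For a path $p$ with edges $p_1,\dots,p_r$, put $\operatorname{Des}(p)=\{k:(p_k,p_{k+1})\in D\}$. We call $D$ a *local descent rule* if (1) holds for all $\lambda,\mu,r$.

### The rules

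In the three families below, all weights of $V$ have multiplicity one. We call these weights *letters*. A letter $u$ is *legal at $\lambda$* if $\Gamma$ has an edge $\lambda\to\lambda+u$. By the tensor product rule for crystals [HK], this means that
$$\max\{k:u+k\beta\text{ is a letter}\}\le\langle\lambda,\beta^\vee\rangle\quad\text{for every simple root }\beta .$$
Write $(\lambda;u,v)$ for the path $\lambda\to\lambda+u\to\lambda+u+v$. In each family we specify a total order $\prec$ on the letters and a set of *exceptional* paths.

**Family P.** Take $\mathrm{GL}_m$, or $\mathrm{Sp}_m$ with $m=2n$, acting on $\mathbb C^m$. The letters $w_1\prec\dots\prec w_m$ are $\varepsilon_1,\dots,\varepsilon_m$, respectively $\varepsilon_1,\dots,\varepsilon_n,-\varepsilon_n,\dots,-\varepsilon_1$. There are no exceptional paths.

**Family Q.** The letters are
$$1\prec\dots\prec n\prec(0)\prec\bar n\prec\dots\prec\bar1,$$
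where $\bar i$ is the negative of the weight $i$. The table also specifies a simple root $\alpha$.

| Representation | Weights $1,\dots,n$ | Is $0$ a letter? | $\alpha$ |
|---|---|---|---|
| $\mathrm{SO}_{2n+1}$ on $\mathbb C^{2n+1}$, $n\ge1$ | $\varepsilon_1,\dots,\varepsilon_n$ | yes | $\varepsilon_n$ |
| $\mathrm{SO}_{2n}$ on $\mathbb C^{2n}$, $n\ge2$ | $\varepsilon_1,\dots,\varepsilon_n$ | no | $\varepsilon_{n-1}+\varepsilon_n$ |
| $G_2$ on $\mathbb C^7$ | $2\alpha_1+\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_1$ | yes | $\alpha_1$ (short) |
| $\mathrm{Spin}_7$ on $\mathbb C^8$ | $\frac12(+++),\frac12(++-),\frac12(+-+),\frac12(+--)$ | no | $\varepsilon_1-\varepsilon_2$ |

Put $p=n$ if $0$ is a letter, and $p=n-1$ otherwise. The exceptional paths are $(\lambda;j,\bar j)$, where $\langle\lambda,\alpha^\vee\rangle=0$ and $j$ is the largest of $1,\dots,p$ that is legal at $\lambda$.

**Family S.** Take $\mathrm{GL}_2\times K$ acting on $\mathbb C^2\otimes\mathbb C^m$, with $(K,\mathbb C^m)$ in Family P. Let $\delta_1,\delta_2$ be the weights of $\mathbb C^2$. Put $x_j=\delta_1+w_j$ and $y_j=\delta_2+w_j$, ordered by
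$$x_1\prec y_1\prec x_2\prec y_2\prec\cdots.$$
The exceptional paths are:

- $(\lambda;x_j,y_{j+1})$, whenever $x_j$ is legal at $\lambda$ and $x_{j+1}$ is not;
- for $K=\mathrm{Sp}_{2n}$, also $(\lambda;x_i,y_{2n+1-i})$, whenever $i<n$ and the $K$-component of $\lambda$ has exactly $i-1$ nonzero parts.

**Theorem A.** *In Families P, Q and S, the paths $(\lambda;u,v)$ with $u\prec v$ that are not exceptional form a local descent rule. Moreover, local descent rules for two representations of a group give an explicit one for their direct sum.*

The proof uses only pairings with coroots. It therefore applies equally to $\mathrm{SL}_m$, and to spin groups with half-integral $\lambda$. For $\lambda=0$, the cases $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$ are the character formulas of [RSW] and [J2].

For example, the $G_2$ words of length four and weight zero are $1\bar11\bar1$, $11\bar1\bar1$, $100\bar1$ and $12\bar2\bar1$. Their descent sets are $\emptyset$, $\{2\}$, $\{1,3\}$ and $\{1,2,3\}$. Thus $\operatorname{ch}U_4(0,0)=s_4+s_{22}+s_{1111}$.

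For simple groups the list is complete.

**Theorem B.** *A nontrivial irreducible representation of a simple algebraic group has a local descent rule if and only if, up to isogeny and automorphism, it is one of the following:*

- *the vector representation of $\mathrm{SL}_m$, $\mathrm{Sp}_{2n}$ or $\mathrm{SO}_m$;*
- *the $7$-dimensional representation of $G_2$;*
- *the spin representation of $\mathrm{Spin}_7$.*

Family S also gives a formula for Kronecker products. For a standard tableau $Q$, let $\operatorname{Adj}(Q)$ be the set of $k$ such that the cells containing $k$ and $k+1$ share a side.

**Corollary C.** *Let $A$ and $B$ be skew shapes of the same size, with $A$ contained in the first two rows. Then*
$$s_A*s_B=\sum_{P\in\mathrm{SYT}(A)}\ \sum_{Q\in\mathrm{SYT}(B)}F_{\operatorname{Des}(Q)\,\triangle\,(\operatorname{Des}(P)\cap\operatorname{Adj}(Q))},$$
*where $\triangle$ denotes symmetric difference.*

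This concerns the fundamental expansion only. For recent work on the Schur coefficients, see [T].

## 2. A counting criterion

Put
$$h_r(\lambda,\mu)=[V_\lambda\otimes S^rV:V_\mu],\qquad e_r(\lambda,\mu)=[V_\lambda\otimes\Lambda^rV:V_\mu].$$
A path is *ascending* if it has no descent, and *descending* if it has no ascent. The next lemma is the usual standardization argument for tableaux, stated for paths.

**Lemma 1.** *A set $D$ is a local descent rule if and only if, for all $\lambda,\mu,r$, there are exactly $h_r(\lambda,\mu)$ ascending paths of length $r$ from $\lambda$ to $\mu$. In that case there are exactly $e_r(\lambda,\mu)$ descending ones.*

*Proof.* Recall that $s_\nu=\sum_{Q\in\mathrm{SYT}(\nu)}F_{\operatorname{Des}(Q)}$. Hence the coefficients of $F_\emptyset$ and $F_{\{1,\dots,r-1\}}$ in a Frobenius character are the multiplicities of the trivial and sign representations. So (1) implies both counts.

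Conversely, assume the ascending count. Both sides of (1) are quasisymmetric, so it suffices to compare the coefficients of the monomial whose exponents form a composition $(a_1,\dots,a_k)$ of $r$.

On the left, the coefficient is the dimension of the space of $\mathfrak S_{a_1}\times\dots\times\mathfrak S_{a_k}$-invariants. This equals
$$[V_\lambda\otimes S^{a_1}V\otimes\dots\otimes S^{a_k}V:V_\mu]=\sum_{\lambda=\lambda^0,\lambda^1,\dots,\lambda^k=\mu}\ \prod_i h_{a_i}(\lambda^{i-1},\lambda^i).$$
On the right, it counts concatenations of ascending paths of lengths $a_1,\dots,a_k$. The two numbers agree. ∎

**Direct sums.** The edge set of $\Gamma(G,V\oplus V')$ is the disjoint union of the edge sets for $V$ and $V'$. Use the given rules on pairs of edges of the same kind. Declare a $V$-edge followed by a $V'$-edge an ascent, and a $V'$-edge followed by a $V$-edge a descent. Since $S(V\oplus V')=S(V)\otimes S(V')$, Lemma 1 proves the second assertion of Theorem A.

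## 3. Proof of Theorem A

We count ascending paths by cancelling terms in Weyl's character formula. The cancellation is that of the Brauer–Klimyk rule, applied to partial products as in the theory of Catalan functions [BMPS].

### 3.1. Generating functions

Write $X^\kappa$ for the formal exponential of a weight $\kappa$. Define
$$\chi(f)=\frac{\sum_{\sigma\in W}\operatorname{sgn}(\sigma)\,\sigma(X^\rho f)}{\sum_{\sigma\in W}\operatorname{sgn}(\sigma)\,X^{\sigma\rho}},$$
where $W$ is the Weyl group. Then $\chi(X^\kappa)=\operatorname{char}V_\kappa$ for dominant $\kappa$, and $\chi$ is linear over $W$-invariants. If $\beta$ is simple and $f$ is $s_\beta$-invariant, then
$$\chi(X^\kappa f)=-\chi\big(X^{\kappa-(\langle\kappa,\beta^\vee\rangle+1)\beta}f\big).\tag{2}$$
In particular, $\chi(X^\kappa f)=0$ if $\langle\kappa,\beta^\vee\rangle=-1$.

For a letter $u$ and any weight $\kappa$, define the power series
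$$H_u(\kappa)=\chi\Big(X^\kappa\prod_{v\preceq u}(1-tX^v)^{-1}\Big).$$
Extracting the last letter of each monomial gives
$$H_u(\kappa)=\chi(X^\kappa)+t\sum_{v\preceq u}H_v(\kappa+v).\tag{3}$$

**Lemma 2.** *To prove Theorem A, it suffices to show that*
$$\sum_{\substack{v\preceq u\\ v\text{ illegal at }\kappa}}H_v(\kappa+v)=t\sum_{\substack{(\kappa;v,w)\text{ exceptional}\\ v\preceq u}}H_w(\kappa+v+w)\tag{4}$$
*whenever $\kappa$ is dominant and $u$ is either the last letter of the alphabet or the letter of an edge ending at $\kappa$.*

*Proof.* For an edge $f$ with letter $u$ and endpoint $\kappa$, put
$$H(f)=H_u(\kappa),\qquad \Phi(f)=H(f)+t\sum_{(f,f')\text{ exceptional}}H(f').$$
For $\kappa$ and $u$ as in the statement, (3) and (4) give
$$H_u(\kappa)=\operatorname{char}V_\kappa+t\sum_{f'}\Phi(f'),\tag{5}$$
where $f'$ runs over the edges out of $\kappa$ whose letter is $\preceq u$.

In our families, the second edge $f'$ of an exceptional path is never the first edge of one. So $H(f')=\Phi(f')$ for such edges. Also, every exceptional path $(\lambda;u,v)$ has $u\prec v$. Hence (5) gives, for every edge $f$ ending at $\kappa$,
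$$\Phi(f)=\operatorname{char}V_\kappa+t\sum_{(f,f')\text{ an ascent}}\Phi(f').$$
Iterating, $\Phi(f)$ is the sum of $t^{\text{length}-1}\operatorname{char}V_{\text{endpoint}}$ over the ascending paths that begin with $f$.

Now let $u$ in (5) be the last letter. The left side is $\sum_r t^r\operatorname{char}(V_\kappa\otimes S^rV)$, and the right side enumerates all ascending paths from $\kappa$. Apply Lemma 1. ∎

### 3.2. The illegal terms

The ordered alphabets of Section 1 have the following property, by inspection. For each simple root $\beta$, the alphabet splits into $s_\beta$-stable intervals, which we call *$\beta$-blocks*. Each is either a single letter fixed by $s_\beta$ or has one of the forms
$$(x,\ x-\beta),\qquad(\beta,\ 0,\ -\beta),\qquad(x,\ y,\ x-\beta,\ y-\beta),$$
where $\langle x,\beta^\vee\rangle=\langle y,\beta^\vee\rangle=1$. Blocks with three or four letters are *large*.

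**Lemma 3.**

(a) *If $v$ is the last letter of a $\beta$-block and $\langle\kappa,\beta^\vee\rangle=-1$, then $H_v(\kappa)=0$.*

(b) *If $(\beta,0,-\beta)$ is a $\beta$-block and $\langle\kappa,\beta^\vee\rangle=0$, then $H_0(\kappa)+H_{-\beta}(\kappa-\beta)=tH_{-\beta}(\kappa)$.*

(c) *If $(x,y,x',y')$ is a $\beta$-block and $\langle\kappa,\beta^\vee\rangle=0$, then $H_{x'}(\kappa+x')=tH_{y'}(\kappa+x+y')$.*

*Proof.* Part (a) follows from (2).

For (b), equation (2) gives $H_{-\beta}(\kappa-\beta)=-H_{-\beta}(\kappa)$. By (3),
$$H_0(\kappa)=H_{-\beta}(\kappa)-tH_{-\beta}(\kappa-\beta)=(1+t)H_{-\beta}(\kappa).$$
Add these two identities.

For (c), substitute $(1-tX^y)^{-1}=1+tX^y(1-tX^y)^{-1}$ in the definition of $H_{x'}(\kappa+x')$. The set $\{v:v\preceq x'\}\setminus\{y\}$ is $s_\beta$-stable, so the first term vanishes by (2). The second term is $tH_{x'}(\kappa')$, where $\kappa'=\kappa+x'+y=\kappa+x+y'$. Finally, (3) and (a) give
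$$H_{y'}(\kappa')-H_{x'}(\kappa')=tH_{y'}(\kappa'+y')=0.\qquad∎$$

Suppose that $v$ is illegal at a dominant weight $\kappa$ because of the simple root $\beta$. By (a), the term $H_v(\kappa+v)$ vanishes unless $\langle\kappa,\beta^\vee\rangle=0$ and $v$ is

- the second or third letter of a three-letter $\beta$-block, or
- the third letter of a four-letter $\beta$-block.

These remaining terms are evaluated by (b) and (c).

### 3.3. Verification of (4)

**Family P.** There are no large blocks and no exceptional paths, so both sides vanish.

**Family Q.** The only large block is the $\alpha$-block running from $p$ to $\bar p$. If $\langle\kappa,\alpha^\vee\rangle>0$, both sides of (4) vanish.

Suppose that $\langle\kappa,\alpha^\vee\rangle=0$, and let $(\kappa;j,\bar j)$ be the exceptional path. The only illegal letters that can contribute are $\bar n$ and, if present, $0$. By Lemma 3 their total contribution is $tH_{\bar p}(\kappa)$.

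For $j\le i<p$, let $\beta_i$ be the weight $i$ minus the weight $i+1$. This is the only simple root that can be added to the letter $i+1$ to give a letter, and it can be added only once. Since $i+1$ is illegal, $\langle\kappa,\beta_i^\vee\rangle=0$. Hence $\bar i$ is illegal and $H_{\bar i}(\kappa+\bar i)=0$. By (3),
$$H_{\bar p}(\kappa)=H_{\bar j}(\kappa).$$

All of the letters $(0),\bar n,\dots,\bar j$ are therefore illegal at $\kappa$. As $V\cong V^*$, no edge with letter $j,\dots,n$ or $0$ ends at $\kappa$. So in (4) either $u\prec j$ or $u\succeq\bar n$. In the first case both sides vanish. In the second both equal $tH_{\bar j}(\kappa)$.

**Family S.** Put $\beta_j=w_j-w_{j+1}$, a simple root of $K$. Call $j$ *tight* if $\langle\kappa,\beta_j^\vee\rangle=0$, or equivalently if $x_{j+1}$ is illegal at $\kappa$.

The large blocks are the intervals $(x_j,y_j,x_{j+1},y_{j+1})$. By Lemma 3, the left side of (4) is the sum of
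$$T_j=tH_{y_{j+1}}(\kappa+x_j+y_{j+1})$$
over the tight $j$ with $x_{j+1}\preceq u$. If $j$ is tight, then $\kappa-x_j$ and $\kappa-y_j$ are not dominant, so $u\notin\{x_j,y_j\}$. For tight $j$ there are three cases.

1. *The letter $x_j$ is legal.* Then $(\kappa;x_j,y_{j+1})$ is a path, it is exceptional, and its term on the right of (4) is $T_j$. The conditions $x_j\preceq u$ and $x_{j+1}\preceq u$ are equivalent.

2. *The letter $x_j$ is illegal, and either $K=\mathrm{GL}_m$ or $j\ne n$.* Then $j-1$ is tight and $\langle w_{j+1},\beta_{j-1}^\vee\rangle=0$. Thus $y_{j+1}$ forms a one-letter $\beta_{j-1}$-block, and $\kappa+x_j+y_{j+1}$ pairs to $-1$ with $\beta_{j-1}^\vee$. So $T_j=0$ by Lemma 3(a).

3. *The letter $x_j$ is illegal, $K=\mathrm{Sp}_{2n}$ and $j=n$.* Then the $K$-component of $\kappa$ has $i-1$ nonzero parts for some $i<n$, and all of $i,\dots,2n-i$ are tight.

   Put $\kappa'=\kappa+\delta_1+\delta_2$, which has the same coroot pairings as $\kappa$. Every letter $v$ with $y_{n+1}\prec v\preceq y_{2n+1-i}$ is illegal at $\kappa'$. Its term $H_v(\kappa'+v)$ vanishes, by Lemma 3(a) for the letters $y_k$ and by case 2 for the letters $x_k$. So (3) gives
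   $$T_n=tH_{y_{2n+1-i}}(\kappa'),$$
   which is the term of the exceptional path $(\kappa;x_i,y_{2n+1-i})$. Since $i,\dots,n$ are tight, the conditions $x_i\preceq u$ and $x_{n+1}\preceq u$ are equivalent.

Each exceptional path from $\kappa$ has occurred exactly once. This proves (4), and with it Theorem A. ∎

*Proof of Corollary C.* Take $\mathrm{GL}_2\times\mathrm{GL}_m$ with $m$ large. Let $\lambda$ be the pair of inner shapes of $A$ and $B$, and $\mu$ the pair of outer shapes. By Schur–Weyl duality, $\operatorname{ch}U_r(\lambda,\mu)=s_A*s_B$. The paths from $\lambda$ to $\mu$ are the pairs $(P,Q)$.

The letters $u,v$ at positions $k,k+1$ satisfy $u\prec v$ in exactly two situations: $k\in\operatorname{Des}(Q)$, or $k\in\operatorname{Des}(P)$ and $k,k+1$ are horizontally adjacent in $Q$. They form an exceptional path exactly when $k\in\operatorname{Des}(P)$ and $k,k+1$ are vertically adjacent in $Q$. This gives the stated descent set. ∎

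## 4. Constraints on local rules

In this section $(G,V)$ has a local descent rule $D$, and $N=\dim V$.

**Lemma 4.**

(a) *(Duality.) Reversing paths and replacing each vertex by its dual turns $D$ into another local descent rule for $V$.*

(b) *Every vertex has an outgoing edge that is not the second edge of any descent. In particular, if $V$ is irreducible and $\dim V_\kappa=1$, the path of length two with middle vertex $\kappa$ is an ascent.*

(c) *If an edge $\lambda\to\mu$ is not the first edge of any descent, then $\dim V_\mu\le\dim V_\lambda$.*

*Proof.* Part (a) follows from Lemma 1 and the identity $h_r(\lambda,\mu)=h_r(\mu^*,\lambda^*)$.

For (b), note that $\Lambda^NV\neq0=\Lambda^{N+1}V$. So each vertex starts a descending path of length $N$, and no descending path is longer. Take the first edge of this path. In the special case, $\kappa$ has only one outgoing edge.

For (c), prefixing the edge to ascending paths gives $h_r(\mu,\nu)\le h_{r+1}(\lambda,\nu)$ for all $\nu$. Hence
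$$\dim V_\mu\cdot\dim S^rV\le\dim V_\lambda\cdot\dim S^{r+1}V.$$
Let $r\to\infty$. ∎

From now on $V=V_\omega$ is irreducible. For a set $J$ of simple roots, let $L$ be the standard Levi subgroup and $V^L_\lambda$ its irreducible module of highest weight $\lambda$.

**Lemma 5.**

(a) *Suppose that both steps of a path $\lambda\to\kappa\to\mu$ lie in $\omega+\mathbb ZJ$, and that $\langle\kappa,\beta^\vee\rangle=0$ for all $\beta\in J$. Then this path is an ascent.*

(b) *The pair $(L,V^L_\omega)$ has a local descent rule.*

*Proof.* Let $\lambda$ be $G$-dominant and $\mu\in\lambda+r\omega+\mathbb ZJ$. The module $V_\lambda\otimes V^{\otimes r}$ and its $L$-submodule $V^L_\lambda\otimes(V^L_\omega)^{\otimes r}$ have the same $\mu$-weight space. This space is killed by the raising operators of the simple roots outside $J$. So the highest weight vectors of weight $\mu$ for $L$ and for $G$ coincide.

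It follows that the paths of $\Gamma(L,V^L_\omega)$ starting at $\lambda$ are the paths of $\Gamma(G,V)$ from $\lambda$ with all steps in $\omega+\mathbb ZJ$. Moreover, $D$ satisfies (1) for $L$ at every $G$-dominant starting point. The proof of Lemma 4(b), applied to $L$, now gives (a).

For (b), choose a weight $\eta$ that vanishes on the coroots of $J$ and is positive on the other simple coroots. Translation by $\eta$ preserves $\Gamma(L,V_\omega^L)$ and its multiplicity spaces. Let $D_k$ consist of the paths of length two whose translates by $k\eta$ lie in $D$.

Each instance of (1) for $L$ involves finitely many paths, and it holds for $D_k$ once $k$ is large. By a diagonal argument, there is a subsequence along which the membership of each path in $D_k$ is eventually constant. The limit is a local descent rule. ∎

**Lemma 6.** *If $G$ is simple, then $G\times\mathbb C^*$ has a dense orbit in $V^*$.*

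*Proof.* By Lemma 4(b), a concatenation of ascending loops at $0$ is ascending. These loops therefore form a free monoid, generated by those that do not visit $0$ in between.

Two distinct generators, of lengths $a$ and $b$, would give at least $\binom{2k}{k}$ ascending loops of length $k(a+b)$. But $h_r(0,0)\le\dim S^rV$ grows only polynomially. So there is at most one generator, and
$$\dim(S^rV)^G\le1\quad\text{for all }r.$$

A rational function on $V^*$ invariant under $G\times\mathbb C^*$ is a quotient of coprime semi-invariant polynomials. These are homogeneous of the same degree. They are also $G$-invariant, because $G$ has no nontrivial character. So the function is constant, and Rosenlicht's theorem gives a dense orbit. ∎

## 5. Proof of Theorem B

Sufficiency is Theorem A. For necessity we use the classification of Sato and Kimura [SK, §7]; see also [K]. Up to isogeny and automorphism, the nontrivial irreducible representations of a simple group $G$ on which $G\times\mathbb C^*$ has a dense orbit are:

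- the vector representations of the classical groups;
- $S^2\mathbb C^m$ and $\Lambda^2\mathbb C^m$ for $\mathrm{SL}_m$, $S^3\mathbb C^2$ for $\mathrm{SL}_2$, and $\Lambda^3\mathbb C^m$ for $\mathrm{SL}_m$ with $m=6,7,8$;
- the representation $V_{\omega_3}$ of $\mathrm{Sp}_6$;
- the spin or half-spin representations of $\mathrm{Spin}_m$ for $m=7,9,10,11,12,14$;
- the representations of $G_2$, $E_6$, $E_7$ of dimensions $7$, $27$, $56$.

By Lemma 6, only these need be considered. Among them, $S^2\mathbb C^2$, $\Lambda^2\mathbb C^3$ and $\Lambda^2\mathbb C^4$ are vector representations up to isogeny and automorphism.

By Lemma 5(b), the remaining symmetric squares reduce to a Levi subgroup of type $A_2$. The remaining exterior powers reduce to type $A_4$, and the spin representations with $m\ge9$ reduce to type $B_4$ or $D_5$. It therefore suffices to exclude eight cases, written in Bourbaki's numbering:
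$$(A_1,3\omega_1),\ (A_2,2\omega_1),\ (A_4,\omega_2),\ (D_5,\omega_5),\ (E_6,\omega_1),\ (B_4,\omega_4),\ (C_3,\omega_3),\ (E_7,\omega_7).$$

In each case we assume that a local rule exists and contradict Lemma 1 or Lemma 4. We use the following conventions.

**Central tori.** In types $A_2,A_4,B_4,D_5$ the group may be a Levi subgroup, so it may have a central torus. We name vertices by their restrictions to the derived group. The centre acts on $V$ by a character. Hence a path for the derived group lifts uniquely once one of its vertices is lifted, and the numbers $h_r,e_r$ are unchanged. In these four types, a statement that a path is an ascent or a descent refers to all its lifts.

**Multiplicities.** None of the eight graphs has multiple edges. The tensor product decompositions quoted below are instances of Pieri's rule or of the Brauer–Klimyk formula [H, §24].

**Paths from $0$.** By Lemma 1, $0\to\omega\to x$ is a descent exactly when $V_x\subseteq\Lambda^2V$. Consequently,
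$$\omega\to x\to y\ \text{ is an ascent if }V_x\subseteq\Lambda^2V\text{ and }V_y\not\subseteq\Lambda^3V.\tag{6}$$

### 5.1. The case $S^3\mathbb C^2$

The vertices are the integers $x\ge0$. Two vertices are adjacent when $|x-y|\in\{1,3\}$ and $x+y\ge3$. We write paths as strings of vertices. We have $\Lambda^2V=V_4\oplus V_0$, $\Lambda^3V=V_3$ and $\Lambda^4V=V_0$.

By Lemma 4(b), $303$ is an ascent. So the descending path of length four from $0$ is $03430$. Since $e_4(2,0)=0$, the path $234$ is an ascent.

By (6), $341$ is an ascent. As $e_2(3,1)=1$, the path $321$ is a descent, and by duality so is $123$.

Since $e_2(2,2)=2$, exactly two of $212$, $232$, $252$ are descents. They cannot be the first two, because $1232123$ would then be descending. So $252$ is a descent, and there are two cases. In both we use
$$e_2(2,4)=e_2(2,6)=e_2(1,1)=e_2(5,1)=e_2(5,3)=1.$$

*Suppose that $232$ is a descent.* Then $12321$ is descending of maximal length, so $214$ is an ascent. Hence $254$ is a descent. One of $521$, $541$ is a descent, which gives a descending path $25y1$. The path $2321$ is also descending, contradicting $e_3(2,1)=1$.

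*Suppose that $212$ is a descent.* Then $32123$ is descending of maximal length, so $236$ is an ascent and $256$ is a descent. The path $121$ is an ascent, since otherwise $1212\cdots$ would be descending. So $141$ is a descent.

Now $e_4(3,1)=0$ shows that $32141$ is not descending. Thus $214$ is an ascent and $254$ is a descent. One of $523$, $543$, $563$ is a descent, which gives a descending path $25y3$. The path $2123$ is also descending, contradicting $e_3(2,3)=1$.

### 5.2. The case $S^2\mathbb C^3$

Write $ab$ for $a\omega_1+b\omega_2$. We have $\Lambda^2V=V_{21}$, $\Lambda^3V=V_{30}\oplus V_{03}$, $\Lambda^4V=V_{12}$ and $\Lambda^6V=V_{00}$. Each pair of endpoints in the following table has $e_2=1$.

| Endpoints | $21,\,01$ | $01,\,11$ | $10,\,20$ | $12,\,00$ | $11,\,02$ |
|---|---|---|---|---|---|
| Possible middle vertices | $03,\,11$ | $21,\,10$ | $11$ | $02$ | $12,\,20$ |

1. The path $00\to20\to21\to03$ is descending, since it is the only path of length three with these endpoints. As $e_4(00,01)=0$, the path $21\to03\to01$ is an ascent. So $21\to11\to01$ is a descent.
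2. As $e_3(01,01)=0$, the path $01\to21\to11$ is then an ascent. So $01\to10\to11$ is a descent. By duality, so is $11\to01\to10$.
3. The paths $10\to11\to20$ and $12\to02\to00$ are descents, by the table.
4. As $e_3(11,00)=0$, the path $11\to12\to02$ is an ascent. So $11\to20\to02$ is a descent.

Thus $21\to11\to01\to10\to11\to20\to02$ is descending. This contradicts $e_6(21,02)=0$.

### 5.3. The case $\Lambda^2\mathbb C^5$

We name vertices by partitions with at most five rows. An edge adds a vertical strip of size two. We have
$$\Lambda^2V=V_{211},\qquad\Lambda^3V=V_{3111}\oplus V_{222},\qquad\Lambda^4V=V_{41111}\oplus V_{3221}.$$

There are three paths of length two from $11$ to $2211$, and $e_2(11,2211)=1$. We show that all three are ascents, which is a contradiction.

- The path through $211$ is an ascent by (6).
- The path through $1111$ is an ascent by Lemma 5(a), with $J=\{\alpha_1,\alpha_2,\alpha_3\}$.
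- The path $22\to2211\to22211\to22222$ is descending, because it is the only path of length three with these endpoints and $e_3(22,22222)=1$. Since $e_4(11,22222)=0$, the path $11\to22\to2211$ is an ascent.

### 5.4. The half-spin representation of $D_5$ and the representation $V_{\omega_1}$ of $E_6$

Define weights as follows.

| | $\omega$ | $b$ | $q$ | $c$ | $d$ | Successors $z_1,z_2,z_3$ of $c$ |
|---|---|---|---|---|---|---|
| $D_5$ | $\omega_5$ | $\omega_3$ | $\omega_1$ | $\omega_4$ | $\omega_2+\omega_4$ | $\omega_4+\omega_5,\ \omega_2,\ 0$ |
| $E_6$ | $\omega_1$ | $\omega_3$ | $\omega_6$ | $\omega_2$ | $\omega_4$ | $\omega_1+\omega_2,\ \omega_5,\ \omega_1$ |

Then $\Lambda^2V=V_b$ and $\Lambda^3V=V_d$. The successors in $\Gamma$ are:

- for $k\omega$ with $k\ge1$: $(k+1)\omega$, $(k-1)\omega+b$ and $(k-1)\omega+q$;
- for $b$: $\omega+b$, $\omega+q$, $c$ and $d$;
- for $q$: $\omega+q$ and $c$, together with $0$ in type $E_6$.

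In particular, $e_2(\omega,y)=1$ for each successor $y$ of $b$. Decomposing $V_{2\omega}\otimes V_b$ and $V\otimes V_d$ gives
$$e_2(2\omega,z_i)=e_3(\omega,z_i)=1,\,1,\,0\quad\text{for }i=1,2,3.\tag{7}$$

By (6), $\omega\to b\to y$ is an ascent for $y\ne d$. By Lemma 5(a), with $J$ the set of simple roots orthogonal to $q$, the path $\omega\to q\to\omega+q$ is an ascent. Hence the following are descents:
$$\omega\to2\omega\to\omega+b,\qquad\omega\to2\omega\to\omega+q,\qquad\omega\to q\to c.$$

No $z_i$ is a successor of $3\omega$. So every descent from $2\omega$ to $z_i$ extends backwards to a descending path from $\omega$. By (7), these are all the descending paths of length three from $\omega$ to $z_i$.

Therefore $q\to c\to z_i$ is an ascent for every $i$. Lemma 4(c) gives $\dim V_c\le\dim V_q$. This says $16\le10$ in type $D_5$ and $78\le27$ in type $E_6$, a contradiction.

### 5.5. The spin representation of $B_4$

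For $0\le k\le4$, put $a_k=\varepsilon_1+\dots+\varepsilon_k$ and $b_k=a_k+\omega$. Thus $b_0=\omega$ and $V_{a_k}=\Lambda^k\mathbb C^9$. The graph is symmetric, and the neighbours of $a_k$ are $b_0,\dots,b_k$. The neighbours of $b_0$ are $a_0,\dots,a_4$. We have
$$\Lambda^2V=V_{a_2}\oplus V_{a_3},\qquad\Lambda^3V=V_{b_1}\oplus V_{b_2},\qquad S^3V=V_{b_0}\oplus V_{b_1}\oplus V_{b_4}.$$

For $j=0,1,2,3$, the number of descents $b_0\to a_k\to b_j$ is $e_2(b_0,b_j)=2,2,2,1$. Those with $k\in\{2,3\}$ number $e_3(0,b_j)=0,1,1,0$. So those with $k\in\{0,1,4\}$ number $2,1,1,1$.

The path $b_0\to a_0\to b_0$ is an ascent by Lemma 4(b). The path $b_0\to a_1\to b_1$ is an ascent by Lemma 5(a), with $J=\{\alpha_2,\alpha_3,\alpha_4\}$. Hence $b_0\to a_1\to b_0$ is a descent, and so is $b_0\to a_4\to b_j$ for every $j\le3$.

For $k=0,1,2,3$ we have
$$e_2(a_4,a_k)=e_3(b_0,a_k)=0,\,1,\,2,\,2,$$
and $a_k$ is not adjacent to $b_4$. As in §5.4, all descending paths of length three from $b_0$ to $a_k$ therefore begin with $b_0\to a_4$. So $a_1\to b_0\to a_k$ is an ascent for $k\le3$.

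The paths $a_1\to b_0\to a_k\to b_0$ with $k=0,2,3$ are thus three ascending paths. But
$$h_3(a_1,b_0)=\dim\operatorname{Hom}(V_{b_0}\oplus V_{b_1},S^3V)=2,$$
a contradiction.

### 5.6. The cases $(C_3,\omega_3)$ and $(E_7,\omega_7)$

Define weights as follows, using partitions for $C_3$.

| | $\omega$ | $g$ | $b$ | $c$ | $m$ | $z$ |
|---|---|---|---|---|---|---|
| $C_3$ | $111$ | $200$ | $220$ | $210$ | $310$ | $320$ |
| $E_7$ | $\omega_7$ | $\omega_1$ | $\omega_6$ | $\omega_2$ | $\omega_3$ | $\omega_5$ |

Put $a=2\omega$ and $d=\omega+g$. Then
$$S^2V=V_a\oplus V_g,\qquad\Lambda^2V=V_b\oplus V_0,\qquad\Lambda^3V=V_z\oplus V,\qquad\Lambda^4V\supseteq V_b.$$
All vertices are self-dual and the graph is symmetric.

| Vertex | Neighbours |
|---|---|
| $\omega$ | $0,\ g,\ b,\ a$ |
| $g$ | $\omega,\ c,\ d$ |
| $b$ | $\omega,\ c,\ d,\ z,\ \omega+b$ |
| $a$ | $\omega,\ d,\ \omega+b,\ 3\omega$ |
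| $3\omega$ | $a,\ a+g,\ a+b,\ 4\omega$ |

The common neighbours of $c$ and $d$ are $g$, $b$, $m$ and $\omega+c$. Decomposing $V_a\otimes V_b$, $V_g\otimes V_b$ and $V\otimes V_z$ gives the following values in both types.

| $y$ | $g$ | $b$ | $m$ | $\omega+c$ |
|---|---|---|---|---|
| $e_2(a,y)$ | 1 | 1 | 1 | 1 |
| $e_2(g,y)$ | 2 | 1 | 1 | 1 |
| $e_3(\omega,y)$ | 1 | 2 | 1 | 1 |

Further, $V_g\otimes V_c$ contains each of $V$, $V_z$, $V_d$ once, and $V_a\otimes V_c$ contains $V_d$ once. Hence
$$e_3(g,c)=2,\qquad e_2(d,c)=4-h_2(d,c)=2.$$

*Step 1.* Since $\omega\to0\to\omega$ is an ascent, every descending path from $0$ of length at least three begins $0\to\omega\to b$. One such path has length $N$ and ends at $0$. As $e_N(x,0)=0$ for $x\ne0$, the path $x\to\omega\to b$ is an ascent for every $x\neq0$.

*Step 2.* For $y\in\{c,d,\omega+b\}$ we have $e_2(\omega,y)=1$, and $\omega\to b\to y$ is an ascent by (6). Also $\omega\to g\to d$ is an ascent by Lemma 5(a), with $J$ omitting only $\alpha_1$. Therefore the following are descents:
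$$\omega\to g\to c,\qquad\omega\to a\to d,\qquad\omega\to a\to\omega+b.$$

*Step 3.* Let $y\in\{b,m,\omega+c\}$. By Step 1 and the table of neighbours, the unique descent from $a$ to $y$ passes through $d$ or $\omega+b$. By Step 2 it extends backwards to a descending path from $\omega$.

For $y=b$ there is a second descending path of length three from $\omega$, beginning $\omega\to b$. It is obtained by deleting the first edge of a descending path of length four from $0$ to $b$.

These paths exhaust $e_3(\omega,y)$. So $g\to c\to y$ is an ascent. Since $e_2(g,y)=1$, Step 1 now shows that $g\to d\to y$ is a descent.

*Step 4.* We claim that $g\to c\to g$ is an ascent. Suppose not. Then $\omega\to g\to c\to g$ is the unique descending path of length three from $\omega$ to $g$. So $a\to d\to g$ is an ascent, and $a\to\omega\to g$ is a descent.

The dual rule also has $g\to c\to g$ as a descent. Applying the same argument to it shows that $g\to\omega\to a$ is a descent of the original rule.

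The paths $0\to\omega\to0$ and $0\to\omega\to b$ are descents too. Thus all four edges out of $\omega$ are second edges of descents, contrary to Lemma 4(b). This proves the claim.

*Step 5.* Since $e_2(g,g)=2$, both $g\to\omega\to g$ and $g\to d\to g$ are descents. Together with Step 3, this shows that $g\to d\to y$ is a descent for every common neighbour $y$ of $c$ and $d$.

The two descents from $d$ to $c$ therefore give two descending paths of length three from $g$ to $c$. The path $g\to\omega\to g\to c$ is a third. This contradicts $e_3(g,c)=2$.

All eight cases are excluded, and Theorem B is proved. ∎

## References

[BMPS] J. Blasiak, J. Morse, A. Pun, D. Summers, *Catalan functions and $k$-Schur positivity*, J. Amer. Math. Soc. 32 (2019).

[G] I. Gessel, *Multipartite $P$-partitions and inner products of skew Schur functions*, Contemp. Math. 34 (1984).

[H] J. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

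[HK] J. Hong, S.-J. Kang, *Introduction to Quantum Groups and Crystal Bases*, Amer. Math. Soc., 2002.

[J1] J. Jagenteufel, *A Sundaram type bijection for SO(3)*, Electron. J. Combin. 25(3) (2018), P3.50.

[J2] J. Jagenteufel, *A Sundaram type bijection for SO(2k+1)*, arXiv:1902.03843.

[K] T. Kimura, *A classification of prehomogeneous vector spaces of simple algebraic groups with scalar multiplications*, J. Algebra 83 (1983).

[O] S. Okada, *Pieri rules for classical groups and equinumeration between generalized oscillating tableaux and semistandard tableaux*, arXiv:1606.02375.

[RSW] M. Rubey, B. Sagan, B. Westbury, *Descent sets for symplectic groups*, arXiv:1303.5850.

[SK] M. Sato, T. Kimura, *A classification of irreducible prehomogeneous vector spaces and their relative invariants*, Nagoya Math. J. 65 (1977), 1–155.

[T] *Two-row Kronecker coefficients via Gaussian forests*, arXiv:2612.11653.
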